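\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Hanf}{\operatorname{Hanf}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\rest}{\restriction}

\begin{document}

\title[The failure of the categoricity conjecture]{Any Instance of the
Generalized Continuum Hypothesis Refutes Shelah's Categoricity Conjecture}
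\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct, in ZFC and for every L\"owenheim--Skolem number, an abstract
elementary class whose categoricity begins late.

\begin{theorem}\label{main}
For every infinite cardinal $\chi$ there is an abstract elementary class $\K$
with $\LS(\K)=\chi$ such that
\begin{enumerate}
\item $\K$ is categorical in $\chi$ and in every
$\mu\geq\beth_{(2^{\chi^+})^+}$, and
\item $\K$ has $2^\mu$ non-isomorphic models of cardinality $\mu$ whenever
$\chi^+\leq\mu\leq\beth_{\chi^{++}+1}$.
\end{enumerate}
\end{theorem}

When $2^\chi=\chi^+$, the interval in (2) contains the Hanf number
$\beth_{(2^\chi)^+}$. Together with known results on singular cardinals, this
refutes Shelah's Categoricity Conjecture, with that threshold, both from large
cardinals and from their absence.

\begin{corollary}\label{main cor}
If $2^\chi=\chi^+$ for even one infinite cardinal $\chi$, then Shelah's
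Categoricity Conjecture is false. In particular it is false if there is a
strongly compact cardinal, if the Proper Forcing Axiom holds, or if no inner
model has a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$.
\end{corollary}
\end{abstract}

\maketitle

\section*{Introduction}

A class of structures is \emph{categorical in $\mu$} if it has exactly one
member of cardinality $\mu$ up to isomorphism. Morley \cite{Mo1} proved that a
countable first order theory which is categorical in one uncountable cardinal is
categorical in all of them. Since the seventies, the search for an analogue of
this theorem has guided the model theory of non-elementary classes. Shelah's
setting for the problem is the following.

\begin{definition}\label{def AEC}
An \emph{abstract elementary class} (AEC) is a class $\K$ of structures in a
finitary vocabulary $\tau$, with a partial order $\prec_\K$ that refines the
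substructure relation, subject to these axioms.
\begin{enumerate}
\item[A1] (Isomorphism) $\K$ and $\prec_\K$ are invariant under isomorphism.
\item[A2] (Coherence) If $M_0\subseteq M_1$, $M_0\prec_\K N$ and
$M_1\prec_\K N$, then $M_0\prec_\K M_1$.
\item[A3] (Chains) If $U$ is the union of a $\prec_\K$-increasing chain
$\langle M_\alpha\mid\alpha<\delta\rangle$, then $U\in\K$ and
$M_\alpha\prec_\K U$ for all $\alpha$. If also $M_\alpha\prec_\K N$ for all
$\alpha$, then $U\prec_\K N$.
\item[A4] (L\"owenheim--Skolem) There is a cardinal
$\lambda\geq|\tau|+\aleph_0$ such that every subset $A$ of every $N\in\K$ lies
in some $M\prec_\K N$ with $\|M\|\leq|A|+\lambda$. The least such $\lambda$ is
$\LS(\K)$.
\end{enumerate}
We write $\Hanf(\K):=\beth_{(2^{\LS(\K)})^+}$.
\end{definition}

An AEC with a model of cardinality $\Hanf(\K)$ has arbitrarily large models.
The conjecture predicts that the same cardinal governs uniqueness (see
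\cite[N.4.3]{Sh h}).

\begin{conjecture}[Shelah's Categoricity Conjecture]\label{conj}
If an AEC $\K$ is categorical in some $\lambda\geq\Hanf(\K)$, then it is
categorical in every $\mu\geq\Hanf(\K)$.
\end{conjecture}

The \emph{eventual} form of the conjecture asks only for some threshold
depending on $\LS(\K)$. Positive results came first under extra hypotheses.
Makkai and Shelah \cite{MaSh} transferred categoricity from a successor using a
strongly compact cardinal. Shelah \cite{Sh 394} transferred it downward from a
successor in classes with amalgamation. Grossberg and VanDieren \cite{GrVa}
transferred it upward in tame classes with amalgamation. Shelah and Vasey
\cite{ShVa} derived the eventual form from a proper class of strongly compact
cardinals. With amalgamation, the exact threshold is known to be correct in two
cases.

\begin{fact}[Vasey \cite{Va1}, \cite{Va2}]\label{vasey}
Let $\K$ be an AEC with amalgamation that is categorical in some
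$\lambda\geq\Hanf(\K)$. Suppose either that $\K$ is $\LS(\K)$-tame and
$\lambda$ is a successor, or that $2^\kappa<2^{\kappa^+}$ for all infinite
$\kappa$. Then $\K$ is categorical in every $\mu\geq\Hanf(\K)$.
\end{fact}

Two recent preprints of OpenAI treat arbitrary AECs. One proves the eventual
form in ZFC \cite{OA2}. The other shows that Conjecture \ref{conj} is not
provable in ZFC.

\begin{fact}[\cite{OA1}]\label{openai}
Assume $2^{\aleph_0}=\aleph_1$. There is an AEC with L\"owenheim--Skolem number
$\aleph_0$ that is categorical in every $\mu\geq\beth_{(2^{\aleph_1})^+}$ and
has two non-isomorphic models of cardinality $\beth_{\omega_2}$.
\end{fact}

Fact \ref{openai} rests on a statement about the reals that small forcing can
change and that strong forcing axioms refute. It leaves open whether Conjecture
\ref{conj} can be forced, whether it follows from a forcing axiom, and whether
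large cardinals give it for all sufficiently large L\"owenheim--Skolem numbers.
We show that it is false under the Proper Forcing Axiom, and that a strongly
compact cardinal makes it fail at a proper class of L\"owenheim--Skolem numbers.
No set forcing over a model of GCH, or over a model with a strongly compact
cardinal, makes it true. The conjecture can hold only if GCH fails at every
cardinal. The counterexamples are categorical in successors, and they fail to be
categorical in cardinals strictly above $\Hanf(\K)$. So neither of the usual
weakenings of the statement escapes.

The instances of GCH that strongly compact cardinals and forcing axioms provide
are at singular cardinals. We therefore need a construction that works at an
arbitrary $\chi$, with no combinatorial principle to help it.

Our plan is that of \cite{OA1}. A model has a distinguished set $B$, and each
$b\in B$ carries a hidden coloring of the finite tuples of the model. When $B$
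is small the colorings can be erased, which gives categoricity. When $B$ is
large they survive, and conditions imposed on them bound the size of the model.
Section \ref{s:colorings} adapts to arbitrary $\chi$ three ideas from
\cite{OA1}: colors that code ranked extensional diagrams, the approximation of
large ranks by an increasing sequence of functions, and the upper bound by
Morley's method. The requirement that new points of $B$ color old tuples
correctly is also from there. Hiding information in finite-support torsors goes
back to Hart and Shelah \cite{HaSh}, and ranked colorings appear in
\cite{KoLH}.

The new ingredient is the way the colorings are erased. In \cite{OA1} a color is
an infinite column of a matrix, taken modulo finite sets. It is erased because
every countable matrix is the sum of a row-finite and a column-finite matrix.
This is false for $\chi\times\chi$ matrices when $\chi$ is uncountable, already
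for the matrix of ones. We instead store each bit of a color as the
\emph{parity} of a finite column in a matrix with $\chi$ rows. A parity can be
corrected in any one row. If there are only $\chi$ columns, each can be
corrected in a row of its own. The argument does not depend on the cofinality of
$\chi$, and it needs no order on $B$.

We do not refute Conjecture \ref{conj} in ZFC alone. Section
\ref{s:implications} says what remains. None of the results quoted above is used
in our proofs.

\bigskip

\section{Background}\label{s:background}

Throughout, $\chi$ is an infinite cardinal and $\nu:=2^\chi$. A statement holds
for \emph{almost all} members of a set if it fails for at most $\chi$ of them.
For functions $f,g$ from $\chi^+$ to the ordinals, $f<^*g$ means that
$f(\xi)<g(\xi)$ for almost all $\xi$.

A \emph{tuple} is a non-empty finite sequence without repetitions. If $t$ has
length $n$ and $\emptyset\neq J\subseteq n$, then $t\rest J$ is the subsequence
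of $t$ in the positions from $J$.

We use two standard results.

\begin{fact}[Erd\H{o}s and Rado \cite{ErRa}]\label{ER}
For every infinite $\sigma$ and $n<\omega$ we have
$\beth_n(\sigma)^+\to(\sigma^+)^{n+1}_\sigma$.
\end{fact}

\begin{fact}\label{SCH}
\begin{enumerate}
\item \textup{(Solovay \cite{So})} If $\kappa$ is strongly compact, then
$2^\lambda=\lambda^+$ for every singular strong limit $\lambda>\kappa$.
\item \textup{(Viale \cite{Vi})} The Proper Forcing Axiom implies that
$2^\lambda=\lambda^+$ for every singular strong limit $\lambda$.
\item \textup{(Gitik \cite{Gi})} The conclusion of \textup{(2)} also holds if no
inner model has a measurable $\kappa$ of Mitchell order $\kappa^{++}$.
\end{enumerate}
\end{fact}

The next two lemmas are well known, and we include their proofs. The first is
the combinatorial part of Morley's omitting types theorem \cite{Mo2}.

\begin{lemma}\label{morley}
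Let $\sigma$ be infinite and $|X|\geq\beth_{\sigma^+}$. Let $F$ be a function on
the non-empty finite subsets of $X$ that takes at most $\sigma$ values. There is
a sequence $\langle v_n\mid 1\leq n<\omega\rangle$ such that for every $n$, some
infinite $Y\subseteq X$ satisfies
\[
(*)_n\qquad F(u)=v_{|u|}\ \text{ for all }u\subseteq Y
\text{ with }1\leq|u|\leq n.
\]
\end{lemma}

\begin{proof}
We choose the $v_n$ by induction so that, for each $\alpha<\sigma^+$, some $Y$
of cardinality at least $\beth_\alpha$ satisfies $(*)_n$. For $n=0$ the set $X$
will do.

Suppose $v_1,\dots,v_n$ are chosen. Given $\alpha<\sigma^+$, take $Y$ satisfying
$(*)_n$ with $|Y|\geq\beth_{\alpha+\sigma+\omega}$. Apply Fact \ref{ER} to the
cardinal $\beth_{\alpha+\sigma}\geq\sigma$. This gives a subset of $Y$ of
cardinality at least $\beth_\alpha$ on whose $(n+1)$-element subsets $F$ has a
constant value $v(\alpha)$. Let $v_{n+1}$ be a value that equals $v(\alpha)$ for
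unboundedly many $\alpha<\sigma^+$.
\end{proof}

\begin{lemma}\label{chain}
Let $\theta$ be a cardinal of cofinality $\chi^+$. There is a $<^*$-increasing
sequence $\langle f_\alpha\mid\alpha\leq\theta^+\rangle$ of functions from
$\chi^+$ to $\theta+1$.
\end{lemma}

\begin{proof}
If $\theta=\chi^+$, put $\theta_\xi:=\xi$ and $\lambda_\xi:=\chi^+$ for
$\xi<\chi^+$. Otherwise let $\langle\theta_\xi\mid\xi<\chi^+\rangle$ be an
increasing sequence of infinite cardinals cofinal in $\theta$, and put
$\lambda_\xi:=\theta_\xi^+$. In both cases $\lambda_\xi$ is regular and
$\theta_\xi<\lambda_\xi\leq\theta$.

Given $g_\zeta\in\prod_\xi\lambda_\xi$ for $\zeta<\theta$, define
$g(\xi):=\sup\{g_\zeta(\xi)+1\mid\zeta<\theta_\xi\}$. Then
$g\in\prod_\xi\lambda_\xi$, and $g_\zeta<^*g$ for every $\zeta<\theta$. So we
can choose $f_\alpha\in\prod_\xi\lambda_\xi$ by induction on $\alpha<\theta^+$.
Let $f_{\theta^+}$ be the constant function with value $\theta$.
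\end{proof}

\bigskip

\section{Coherent Colorings}\label{s:colorings}

This section isolates the condition that will bound the size of a model.

\begin{definition}\label{ranked}
A \emph{ranked structure} is a non-empty set $A$ with binary relations
$\varepsilon$ and $G$, a binary function $d$, and a map $\rho:A\to\nu+1$, such
that for all $a,b\in A$:
\begin{enumerate}
\item if $a\mathrel\varepsilon b$, then $\rho(a)<\rho(b)$;
\item if $a\neq b$, then exactly one of $d(a,b)\mathrel\varepsilon a$ and
$d(a,b)\mathrel\varepsilon b$ holds.
\end{enumerate}
Embeddings are required to preserve the values of $\rho$.
\end{definition}

Nothing is required of $G$. It will be used only to count models. Ranked
structures are closed under substructures and under direct limits of embeddings.

\begin{lemma}\label{collapse}
Every ranked structure has cardinality at most $|V_{\nu+1}|$.
\end{lemma}

\begin{proof}
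By (1) and (2), $\varepsilon$ is well-founded and extensional. So the Mostowski
collapse $\pi(b):=\{\pi(a)\mid a\mathrel\varepsilon b\}$ is injective. By
induction, $\rank(\pi(b))\leq\rho(b)\leq\nu$.
\end{proof}

An \emph{$n$-diagram} is the isomorphism type of a pair $(A,t)$, where $A$ is a
ranked structure generated under $d$ by the tuple $t$ of length $n$. If $p$ is
this type and $\emptyset\neq J\subseteq n$, then $p\rest J$ is the type of
$t\rest J$ together with the substructure it generates.

Such an $A$ is countable, so there are at most $\nu^{\aleph_0}=\nu$ diagrams in
all. We fix an injection $\code$ from the set of all diagrams into ${}^\chi2$.

\begin{definition}\label{coherent}
\begin{enumerate}
\item A \emph{coloring} of a set $X$ is a function $q$ from the tuples of $X$ to
${}^\chi2$.
\item A tuple $t$ of length $n$ is \emph{coherent for $q$} if there is an
$n$-diagram $p$ such that $q(t\rest J)=\code(p\rest J)$ for every non-empty
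$J\subseteq n$.
\item A \emph{system} is a triple $(X,B,\bar q)$ in which $B\subseteq X$ and
$\bar q=\langle q_b\mid b\in B\rangle$ is a family of colorings of $X$.
\item A system is \emph{admissible} if each tuple of $X$ is coherent for $q_b$
for almost all $b\in B$.
\end{enumerate}
\end{definition}

Every system with $|B|\leq\chi$ is admissible. For larger $B$, admissibility
bounds $|X|$.

\begin{lemma}\label{no pattern}
There is no sequence $\langle p_n\mid1\leq n<\omega\rangle$ in which each $p_n$
is an $n$-diagram and $p_n\rest J=p_{|J|}$ for every non-empty $J\subseteq n$.
\end{lemma}

\begin{proof}
Suppose there is such a sequence, and let $I$ be a linear order with
$|I|>|V_{\nu+1}|$. For each non-empty finite $u\subseteq I$, take a ranked
structure $A_u$ generated by $u$ in which the increasing enumeration of $u$ has
diagram $p_{|u|}$. For $u\subseteq v$ there is a unique embedding $A_u\to A_v$
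that fixes $u$ pointwise. By uniqueness these embeddings commute. Their direct
limit is a ranked structure containing a copy of $I$, contrary to Lemma
\ref{collapse}.
\end{proof}

\begin{proposition}[Upper bound]\label{upper}
If $(X,B,\bar q)$ is admissible and $|B|>\chi$, then
$|X|<\beth_{(2^{\chi^+})^+}$.
\end{proposition}

\begin{proof}
Suppose not. Fix $B_0\subseteq B$ of cardinality $\chi^+$. Order $X$ linearly
and identify finite subsets of $X$ with increasing tuples. The function
\[
F(t):=\langle q_b(t)\mid b\in B_0\rangle
\]
takes at most $(2^\chi)^{\chi^+}=2^{\chi^+}$ values. By Lemma \ref{morley} there
are $v_n$ and increasing tuples $t_n$ of length $n$ such that
$F(t_n\rest J)=v_{|J|}$ for every non-empty $J\subseteq n$.

Each $t_n$ is coherent for $q_b$ for almost all $b\in B_0$. Hence there is one
$b\in B_0$ such that all the $t_n$ are coherent for $q_b$. Let $p_n$ be the
$n$-diagram witnessing this for $t_n$. Then
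\[
\code(p_n\rest J)=v_{|J|}(b)=\code(p_{|J|})
\]
for every non-empty $J\subseteq n$. As $\code$ is injective, this contradicts
Lemma \ref{no pattern}.
\end{proof}

Different tuples may have different exceptional sets. This allows $X$ to be much
larger than any ranked structure.

\begin{proposition}[Lower bound]\label{lower}
Let $\theta\leq\nu$ be a cardinal of cofinality $\chi^+$. Suppose that
$B\subseteq X$, $|B|=\chi^+$ and $|X|\leq\beth_{\theta^++1}$, and let $\Gamma$
be a binary relation on $X$. There is an admissible system $(X,B,\bar q)$ with
the following property.
\begin{enumerate}
\item[$(\dagger)$] For distinct $x,y\in X$ and almost all $b\in B$, the color
$q_b(x,y)$ is the code of a $2$-diagram, and $G$ holds of the generating pair of
that diagram if and only if $(x,y)\in\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $W:=V_{\theta^++1}$. Since $|W|=\beth_{\theta^++1}$, we may assume that
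$X\subseteq W$. For distinct $a,a'\in W$, choose $d(a,a')$ in the symmetric
difference of $a$ and $a'$, and put $d(a,a):=a$. As $W$ is transitive, it is
closed under $d$. Enumerate $B$ without repetitions as
$\langle b_\xi\mid\xi<\chi^+\rangle$, and let
$\langle f_\alpha\mid\alpha\leq\theta^+\rangle$ be as in Lemma \ref{chain}.

For a tuple $t$ of $X$, let $A_t$ be its closure under $d$. This is a countable
set. For $\xi<\chi^+$, let $A_t^\xi$ be the set $A_t$ equipped with the
restrictions of $\in$ (as $\varepsilon$), of $\Gamma$ (as $G$) and of $d$, and
with the map
\[
\rho(a):=f_{\rank(a)}(\xi).
\]
If $A_t^\xi$ is a ranked structure, let $q_{b_\xi}(t)$ be the code of the
diagram of $(A^\xi_t,t)$. Otherwise let $q_{b_\xi}(t)$ be the zero sequence.

Fix $t$. Clause (2) of Definition \ref{ranked} holds in every $A_t^\xi$. Only
countably many ranks occur in $A_t$. So for almost all $\xi$, the map
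$\alpha\mapsto f_\alpha(\xi)$ is strictly increasing on these ranks, and then
clause (1) holds too. For such $\xi$, each $A^\xi_{t\rest J}$ is the
substructure of $A^\xi_t$ generated by $t\rest J$. Hence $t$ is coherent for
$q_{b_\xi}$. This proves admissibility, and the case $t=(x,y)$ gives
$(\dagger)$.
\end{proof}

\bigskip

\section{Frames}\label{s:frames}

We now represent systems by structures. A structure will determine each color
only for almost all $b$, and will determine no colors at all when $|B|=\chi$.

A \emph{slot} of a set $X$ is a pair $s=(t,j)$, where $t$ is a tuple of $X$ and
$j<\chi$. The slot $(t,j)$ will hold the $j$-th bit of the colors of $t$.

\begin{definition}\label{frame}
A \emph{frame} $M$ consists of sets $B\subseteq X$, together with
\begin{itemize}
\item a non-empty set $R_{s,i}$ of \emph{rows} for each slot $s$ of $X$ and each
$i<\chi$,
\item a non-empty set $C_{s,b}$ of \emph{columns} for each slot $s$ of $X$ and
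each $b\in B$, and
\item a bit $e(r,w)\in\mathbb Z/2\mathbb Z$ for each row $r$ and column $w$ that
belong to the same slot.
\end{itemize}
The universe of $M$ is the disjoint union of $X$ and all the sets $R_{s,i}$ and
$C_{s,b}$. We require the following.
\begin{enumerate}
\item[F1] For $r,r'\in R_{s,i}$ there is a finite set $r\sd r'\subseteq B$ such
that, for all $b\in B$ and $w\in C_{s,b}$,
\[
e(r,w)\neq e(r',w)\iff b\in r\sd r'.
\]
For fixed $r$, the map $r'\mapsto r\sd r'$ is a bijection from $R_{s,i}$ onto
the finite subsets of $B$.
\item[F2] For $w,w'\in C_{s,b}$ there is a finite set $w\sd w'\subseteq\chi$
such that, for all $i<\chi$ and $r\in R_{s,i}$,
\[
e(r,w)\neq e(r,w')\iff i\in w\sd w'.
\]
For fixed $w$, the map $w'\mapsto w\sd w'$ is a bijection from $C_{s,b}$ onto
the finite subsets of $\chi$ of \emph{even} size.
\end{enumerate}
\end{definition}

We regard frames as structures in a relational vocabulary $\tau$ of cardinality
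$\chi$. It has unary predicates for $X$ and $B$, and a binary relation for
``$e(r,w)=1$''. For each $n\geq1$ and $i,j<\chi$ it has an $(n+1)$-ary relation
for ``$r\in R_{(t,j),i}$'' and an $(n+2)$-ary relation for
``$w\in C_{(t,j),b}$'', where $t$ has length $n$. These relations hold in no
other instances. Superscripts indicate the frame in question. If
$|X^M|\geq\chi$, then $\|M\|=|X^M|$.

\begin{remark}\label{subframe}
Suppose that the frame $M$ is a substructure of the frame $N$, and that $s$ is a
slot of $X^M$. Since all the sets of rows and columns of $M$ are non-empty,
\[
(r\sd r')^M=(r\sd r')^N\cap B^M
\quad\text{and}\quad
(w\sd w')^M=(w\sd w')^N
\]
for $r,r'\in R^M_{s,i}$ and $w,w'\in C^M_{s,b}$. By the second equation and F2,
we have $C^M_{s,b}=C^N_{s,b}$ for every $b\in B^M$.
\end{remark}

\begin{definition}\label{chart}
Let $M$ be a frame and $s$ a slot of $X^M$. Given
$\bar r=\langle r_i\mid i<\chi\rangle$ with $r_i\in R_{s,i}$, the \emph{trace}
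of a column $w$ of the slot $s$ is
\[
\tr_{\bar r}(w):=\{i<\chi\mid e(r_i,w)=1\}.
\]
We call $\bar r$ a \emph{base} for $s$ if all these traces are finite. A
\emph{chart} of $M$ is a choice of a base $\bar r_s$ for every slot $s$.
\end{definition}

By F2, the traces of $w,w'\in C_{s,b}$ differ by the set $w\sd w'$, which has
even size. So a chart determines a system $(X,B,\bar q)$ by the rule
\[
q_b(t)(j):=|\tr_{\bar r_s}(w)|\bmod 2,
\qquad\text{where }s=(t,j)\text{ and }w\in C_{s,b}.
\]

Conversely, given a system $(X,B,\bar q)$, we define a frame $M(X,B,\bar q)$.
For a slot $s=(t,j)$ put
\begin{align*}
R_{s,i}&:=\{(s,i,u)\mid u\subseteq B\text{ is finite}\},\\
C_{s,b}&:=\{(s,b,v)\mid v\subseteq\chi\text{ is finite and }
|v|\equiv q_b(t)(j)\bmod 2\},
\end{align*}
tagged so as to be disjoint from each other and from $X$. Define
\[
e\bigl((s,i,u),(s,b,v)\bigr):=1_u(b)+1_v(i),
\]
where $1_u$ and $1_v$ are characteristic functions. Then F1 and F2 hold, with
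$\sd$ given by the symmetric difference of the last coordinates. The rows
$(s,i,\emptyset)$ form the \emph{canonical chart}. In it the trace of $(s,b,v)$
is $v$, so it determines $\bar q$.

\begin{lemma}\label{presentation}
If a frame $M$ has a chart that determines $(X,B,\bar q)$, then
$M\cong M(X,B,\bar q)$.
\end{lemma}

\begin{proof}
Write $\bar r_s=\langle r_{s,i}\mid i<\chi\rangle$ for the bases of the chart.
Map $X$ identically, send $r\in R_{s,i}$ to $(s,i,r_{s,i}\sd r)$, and send
$w\in C_{s,b}$ to $(s,b,\tr_{\bar r_s}(w))$. This is a bijection on rows by F1,
and on columns by F2. It preserves $e$, because F1 gives
\[
e(r,w)=1_{r_{s,i}\sd r}(b)+e(r_{s,i},w).\qedhere
\]
\end{proof}

The next two propositions describe how much of the system depends on the chart.

\begin{proposition}[Colors persist almost everywhere]\label{persist}
Suppose that two charts of a frame determine $\bar q$ and $\bar q'$. Then for
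each tuple $t$ we have $q_b(t)=q'_b(t)$ for almost all $b\in B$. Consequently,
$t$ is coherent for almost all $q_b$ if and only if it is coherent for almost
all $q'_b$.
\end{proposition}

\begin{proof}
Let $r_{s,i}$ and $r'_{s,i}$ be the rows of the two charts. The set
\[
\bigcup_{i,j<\chi}\ r_{(t,j),i}\sd r'_{(t,j),i}
\]
has cardinality at most $\chi$. For $b$ outside it and any $j<\chi$, a column in
$C_{(t,j),b}$ has the same trace in both charts. This proves the first
assertion. The second follows by applying the first to the finitely many tuples
$t\rest J$.
\end{proof}

\begin{proposition}[Erasure]\label{erase}
If a frame $M$ has a chart and $|B^M|\leq\chi$, then it has a chart in which
every color is the zero sequence.
\end{proposition}

\begin{proof}
Fix an injection $\iota:B\to\chi$. Let $\bar r$ be a base for a slot $s$, and
let $O$ be the set of $b\in B$ such that the columns in $C_{s,b}$ have traces of
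odd size. For $b\in O$, let $r'_{\iota(b)}$ be the row in $R_{s,\iota(b)}$ with
\[
r_{\iota(b)}\sd r'_{\iota(b)}=\{b\}.
\]
For every other $i<\chi$ put $r'_i:=r_i$. This is well defined because $\iota$
is injective.

Let $w\in C_{s,b}$. By F1, $e(r'_i,w)\neq e(r_i,w)$ exactly when $b\in O$ and
$i=\iota(b)$. So the trace of $w$ is unchanged if $b\notin O$, and changes in
exactly one place if $b\in O$. Thus $\bar r'$ is a base for $s$, and all its
traces have even size. Do this for every slot.
\end{proof}

\bigskip

\section{Failure of Categoricity Transfer}\label{s:failure}

\begin{definition}\label{class}
Let $\K$ be the class of frames $M$ with $|B^M|\geq\chi$ and
$|X^M\setminus B^M|\geq\chi$ that have a chart determining an admissible system.
\end{definition}

By Proposition \ref{persist}, every chart of a member of $\K$ determines an
admissible system.

\begin{definition}\label{strong}
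For $M,N\in\K$ we write $M\prec_\K N$ if $M$ is a substructure of $N$ and the
following three conditions hold.
\begin{enumerate}
\item[S1] Whenever $r,r'\in R^M_{s,i}$, we have $(r\sd r')^N\subseteq B^M$.
\end{enumerate}
Let $s$ be a slot of $X^M$, let $b\in B^N\setminus B^M$, and let
$w\in C^N_{s,b}$. By S1, the bit $e(r,w)$ is the same for all $r\in R^M_{s,i}$.
Let $\tr_M(w)$ be the set of $i<\chi$ for which this bit is $1$.
\begin{enumerate}
\item[S2] Every such set $\tr_M(w)$ is finite.
\end{enumerate}
By F2, the parity of $|\tr_M(w)|$ depends only on $s=(t,j)$ and $b$. Call it
$q_b^{M,N}(t)(j)$. This defines a coloring $q_b^{M,N}$ of $X^M$.
\begin{enumerate}
\item[S3] For every $b\in B^N\setminus B^M$, every tuple of $X^M$ is coherent
for $q_b^{M,N}$.
\end{enumerate}
\end{definition}

Membership in $\K$ allows each tuple $\chi$ exceptional points of $B$. Condition
S3 says that an extension gives an old tuple no new exceptions. This is what
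makes the class closed under unions.

\begin{theorem}\label{is AEC}
$(\K,\prec_\K)$ is an AEC, and $\LS(\K)=\chi$.
\end{theorem}

\begin{proof}
The definitions are invariant under isomorphism, and $\prec_\K$ is reflexive and
antisymmetric. We use Remark \ref{subframe} throughout.

\smallskip
\emph{Transitivity.} Let $M_0\prec_\K M_1\prec_\K M_2$. For
$r,r'\in R^{M_0}_{s,i}$, the set $(r\sd r')^{M_2}$ is contained in $B^{M_1}$. So
it equals $(r\sd r')^{M_1}$, which is contained in $B^{M_0}$. This gives S1.

Now let $b\in B^{M_2}\setminus B^{M_0}$, and let $s$ be a slot of $X^{M_0}$. If
$b\in B^{M_1}$, then $C^{M_2}_{s,b}=C^{M_1}_{s,b}$. So S2 holds at $b$, and
$q_b^{M_0,M_2}=q_b^{M_0,M_1}$. If $b\notin B^{M_1}$, then
$\tr_{M_0}(w)=\tr_{M_1}(w)$ for $w\in C^{M_2}_{s,b}$, because rows of $M_0$ are
rows of $M_1$. So S2 holds at $b$, and $q_b^{M_0,M_2}$ is a restriction of
$q_b^{M_1,M_2}$. In both cases S3 follows.

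\smallskip
\emph{Coherence.} Let $M_0\subseteq M_1$, with both $\prec_\K N$. For
$r,r'\in R^{M_0}_{s,i}$ we have
$(r\sd r')^{M_1}\subseteq(r\sd r')^N\subseteq B^{M_0}$. For
$b\in B^{M_1}\setminus B^{M_0}$, the columns of $M_1$ over $b$ are columns of
$N$ and have the same sets $\tr_{M_0}$ in both frames. So S2 and S3 for
$(M_0,M_1)$ follow from S2 and S3 for $(M_0,N)$.

\smallskip
\emph{Unions.} Let $U$ be the union of a $\prec_\K$-increasing chain
$\langle M_\alpha\mid\alpha<\delta\rangle$. We first check that $U$ is a frame.
Once $s$ and $b$ have appeared, the set $C_{s,b}$ and the differences $w\sd w'$
do not change along the chain. This gives F2. By S1, the set $r\sd r'$ does not
change once $r$ and $r'$ have appeared. Any finitely many rows and points of
$B^U$ lie in a single $M_\alpha$. This gives F1.

Next, a base for a slot $s$ in $M_\alpha$ is still a base for $s$ in $U$. Indeed,
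the columns of $s$ over points of $B^{M_\alpha}$ lie in $M_\alpha$. Every other
column of $s$ lies in some later $M_\beta$, and has finite trace by S2. So $U$
has a chart, and every chart of $M_\alpha$ extends to a chart of $U$.

To prove admissibility, fix a tuple $t$ of $X^U$ and an $\alpha$ with $t$ in
$X^{M_\alpha}$. Extend a chart of $M_\alpha$ to a chart of $U$, determining
$\bar q$. Then $t$ is coherent for $q_b$ for almost all $b\in B^{M_\alpha}$,
because $M_\alpha\in\K$. If $b\in B^{M_\beta}\setminus B^{M_\alpha}$, then $q_b$
extends $q_b^{M_\alpha,M_\beta}$, so $t$ is coherent for $q_b$ by S3. Thus $t$
is coherent for almost all $q_b$. By Proposition \ref{persist}, this holds in
every chart of $U$. As $t$ was arbitrary, $U\in\K$.

Each instance of S1, S2 or S3 for $(M_\alpha,U)$ is an instance for some
$(M_\alpha,M_\beta)$. Hence $M_\alpha\prec_\K U$.

Suppose in addition that $M_\alpha\prec_\K N$ for all $\alpha$. Any two rows of
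$U$ lie in some $M_\alpha$, so S1 holds for $(U,N)$. Let
$b\in B^N\setminus B^U$, and let $t$ be a tuple of $X^{M_\alpha}$. Then
$b\notin B^{M_\alpha}$. For every slot $s$ of $X^{M_\alpha}$ and every
$w\in C^N_{s,b}$ we have $\tr_U(w)=\tr_{M_\alpha}(w)$. So these sets are finite,
and $q_b^{U,N}$ agrees with $q_b^{M_\alpha,N}$ on all the tuples $t\rest J$.
This gives S2 and S3. Hence $U\prec_\K N$.

\smallskip
\emph{L\"owenheim--Skolem.} Let $N\in\K$ and $A\subseteq N$. By Lemma
\ref{presentation} we may assume that $N=M(X,B,\bar q)$ for an admissible
system. For a tuple $t$, let $E_t$ be the set of $b\in B$ such that $t$ is not
coherent for $q_b$. Then $|E_t|\leq\chi$. Choose $X'\subseteq X$ of cardinality
$|A|+\chi$ such that
\begin{itemize}
\item $X'$ has at least $\chi$ points in $B$ and at least $\chi$ points outside
$B$;
\item $X'$ contains $A\cap X$, and the finitely many points of $X$ that occur in
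each row or column belonging to $A$; and
\item $E_t\subseteq X'$ for every tuple $t$ of $X'$.
\end{itemize}
Put $B':=B\cap X'$, and let $\bar q'$ consist of the restrictions to $X'$ of the
$q_b$ with $b\in B'$. Then $M:=M(X',B',\bar q')$ belongs to $\K$. It is a
substructure of $N$ that contains $A$ and has cardinality $|A|+\chi$.

Condition S1 is clear. For $b\in B\setminus B'$ and a slot $s$ of $X'$ we have
$\tr_M((s,b,v))=v$. So S2 holds, and $q_b^{M,N}$ is the restriction of $q_b$ to
$X'$. Since $b\notin E_t$ for every tuple $t$ of $X'$, S3 holds. Thus
$M\prec_\K N$. As $|\tau|=\chi$, we conclude that $\LS(\K)=\chi$.
\end{proof}

We now prove a slightly stronger form of Theorem \ref{main}.

\begin{theorem}\label{spectrum}
\begin{enumerate}
\item $\K$ is categorical in $\chi$ and in every
$\mu\geq\beth_{(2^{\chi^+})^+}$.
\item Let $\theta\leq2^\chi$ be a cardinal of cofinality $\chi^+$. If
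$\chi^+\leq\mu\leq\beth_{\theta^++1}$, then $\K$ has $2^\mu$ non-isomorphic
models of cardinality $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We first show that in each $\mu\geq\chi$ there is exactly one $M\in\K$ with
$|B^M|=\chi$, up to isomorphism. Let $\bar 0$ denote the family of zero
colorings. If $|B|=\chi$ and $|X\setminus B|=\mu$, then $(X,B,\bar0)$ is
admissible. So $M(X,B,\bar0)$ is such a model, and its isomorphism type depends
only on $\mu$.

Conversely, let $M\in\K$ have cardinality $\mu$, with $|B^M|=\chi$. Then
$|X^M\setminus B^M|=\mu$. By Proposition \ref{erase} and Lemma
\ref{presentation}, $M\cong M(X^M,B^M,\bar0)$.

It remains to see that $|B^M|=\chi$ for every $M\in\K$ of the stated
cardinalities. This is immediate when $\|M\|=\chi$. When
$\|M\|\geq\beth_{(2^{\chi^+})^+}$, it is Proposition \ref{upper}.

\smallskip
(2) Fix $B\subseteq X$ with $|B|=\chi^+$ and $|X\setminus B|=\mu$. For each
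graph $\Gamma$ on $X$, let $\bar q^{\,\Gamma}$ be given by Proposition
\ref{lower}, and put $M_\Gamma:=M(X,B,\bar q^{\,\Gamma})$. This is a member of
$\K$ of cardinality $\mu$.

Suppose that $h:M_\Gamma\cong M_\Delta$. Then $h$ permutes $X$ and preserves
$B$. It carries the canonical chart of $M_\Gamma$ to a chart of $M_\Delta$.
Compare this chart with the canonical chart of $M_\Delta$. By Proposition
\ref{persist}, for distinct $x,y\in X$ we have
\[
q^\Gamma_b(x,y)=q^\Delta_{h(b)}\bigl(h(x),h(y)\bigr)
\qquad\text{for almost all }b\in B.
\]
Since $|B|=\chi^+$, some $b$ satisfies this equation and also satisfies the
condition in $(\dagger)$ on both sides. Hence $(x,y)\in\Gamma$ if and only if
$(h(x),h(y))\in\Delta$. So $\Gamma\cong\Delta$. There are $2^\mu$ non-isomorphic
graphs on $\mu$ vertices, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{is AEC} with Theorem \ref{spectrum}, taking
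$\theta=\chi^+$.
\end{proof}

\begin{corollary}\label{cofinality}
Suppose that $\cf(2^\chi)=\chi^+$. Then there is an AEC $\K$ with
$\LS(\K)=\chi$ that is categorical in all sufficiently large cardinals, and has
$2^\mu$ non-isomorphic models in every $\mu$ with
$\Hanf(\K)\leq\mu\leq2^{\Hanf(\K)}$.
\end{corollary}

\begin{proof}
Take $\theta=2^\chi$ in Theorem \ref{spectrum}. Then
$\beth_{\theta^+}=\Hanf(\K)$ and $\beth_{\theta^++1}=2^{\Hanf(\K)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main cor}]
If $2^\chi=\chi^+$, then Corollary \ref{cofinality} gives a counterexample to
Conjecture \ref{conj}. By Fact \ref{SCH}, each of the three listed hypotheses
implies that $2^\chi=\chi^+$ for every sufficiently large singular strong limit
cardinal $\chi$.
\end{proof}

\bigskip

\section{Implications and Open Problems}\label{s:implications}

The failure cannot be removed by forcing, or by restricting attention to large
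L\"owenheim--Skolem numbers.

\begin{corollary}\label{forcing}
Suppose that $2^\chi=\chi^+$ for a proper class of cardinals $\chi$. This is the
case under each of the three hypotheses of Fact \ref{SCH}. Then in every
set-generic extension of the universe, Conjecture \ref{conj} has counterexamples
with arbitrarily large L\"owenheim--Skolem numbers.
\end{corollary}

\begin{proof}
A forcing of cardinality less than $\chi$ preserves the cardinals $\chi$ and
$\chi^+$ and the value of $2^\chi$. Apply Corollary \ref{cofinality} in the
extension.
\end{proof}

Thus strongly compact cardinals, which gave the first proofs of eventual
categoricity, refute the conjecture with its proposed threshold. Under GCH the
conjecture fails at every L\"owenheim--Skolem number, whereas Fact \ref{vasey}
shows that it holds for all classes with amalgamation. So amalgamation cannot be
omitted from the second case of that theorem. In our class, a model with
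$|B|>\chi$ has no extension of cardinality $\beth_{(2^{\chi^+})^+}$, by
Proposition \ref{upper}. In particular joint embedding fails.

Our theorem stops short of a refutation in ZFC. By Corollary \ref{cofinality}
and K\"onig's theorem, Conjecture \ref{conj} implies that
\[
\cf(2^\chi)>\chi^+\quad\text{for every infinite cardinal }\chi.
\]
Foreman and Woodin \cite{FoWo} showed, from large cardinals, that GCH can fail
everywhere. Moreover, if $2^\chi=2^{\chi^+}$, then Theorem \ref{spectrum}(1)
shows that our class is categorical from $\Hanf(\K)$ on. So some hypothesis on
cardinal arithmetic is needed for this construction.

\begin{question}
Is Conjecture \ref{conj} consistent with ZFC, relative to large cardinals? Does
it hold if $2^\chi=2^{\chi^+}$ for every infinite $\chi$?
\end{question}

Grossberg and VanDieren \cite{GrVa} state the conjecture with the larger
threshold $\beth_{(2^{2^{\LS(\K)}})^+}$. Our classes are categorical from that
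cardinal on, so that version is not refuted here. Their categoricity spectra
suggest the following correction of Conjecture \ref{conj}. Under GCH its
threshold agrees with the one in \cite{GrVa}.

\begin{question}
Let $\K$ be an AEC with $\LS(\K)=\chi$ that is categorical in some
$\lambda\geq\beth_{(2^{\chi^+})^+}$. Is $\K$ categorical in every
$\mu\geq\beth_{(2^{\chi^+})^+}$?
\end{question}

Finally, our examples defeat only the downward half of the conjecture. They say
nothing about upward transfer from a cardinal above $\Hanf(\K)$, or about the
original conjecture for sentences of $L_{\omega_1,\omega}$ with threshold
$\beth_{\omega_1}$.

\end{document}
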